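\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbf R}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vv}{\mathrm v}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Confinement threshold and asymptotic stability on graphs]{Sharp confinement threshold and asymptotic stability\\ of solitons of the NLS equation on metric graphs}
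\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caliaro and Noja proved that, on a graph satisfying Assumption H, a sufficiently small perturbation of a distant soliton of the subcritical NLS equation never leaves its half-line. We strengthen this in two ways. First, we replace smallness by an explicit energy threshold, which does not depend on the edge lengths and is optimal. It gives one critical speed, below which the peak of a soliton is never transmitted, for all graphs of class H with at least three half-lines. On star graphs every soliton below this speed returns to infinity. Second, for $3<p<4+\sqrt3$, $p\ne4$, we pass from confinement to asymptotic stability. On every graph with at least two half-lines, other than the line, slow solitons converge locally to an outgoing soliton. On star graphs, escape and convergence hold for all nearby data that agree on the remaining edges, including data at rest.
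\end{abstract}

\maketitle

\section{Introduction}

Much more is known about standing waves of the focusing equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+f(u)=0,\qquad f(u)=|u|^{p-2}u,\qquad 2<p<6,
\end{equation}
on a metric graph than about its moving solitons. Fast solitons on star graphs were followed for a finite time in \cite{ACFN}. A result for all times was obtained by Caliaro and Noja \cite[Proposition 4.1]{CN} on graphs $\G\ne\R$ that satisfy Assumption H of \cite{AST}: a datum close enough in $H^1$ to a soliton placed far out on a half-line $e$ stays close to such a soliton forever. Their proof is by compactness. It gives no value for the size of the neighborhood or for the critical speed, and it does not describe the solution as $t\to\infty$. In \cite[Section 6.2]{CN} they ask whether the center $c(t)$ tends to infinity, and they point to the asymptotic stability known for KdV on a half-line. We address both the quantitative and the asymptotic question.

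Our first main result, Theorem \ref{thm:barrier}, is not perturbative. Let $\phi_\mu$ be the soliton of mass $\mu$ on the line, $\omega$ its frequency, and $\beta=\frac{p-2}{6-p}$. Suppose that two edge-disjoint paths lead from the vertex of $e$ to infinity without using $e$. Assumption H is not required. Then every solution of mass $\mu$ with
\[
E(u)<(2/3)^{2\beta}E(\phi_\mu)
\]
whose maximum lies on $e$ keeps it there for all times, with explicit bounds on the amplitude and the mass outside $e$. The constant is optimal. On any graph of class H with at least three half-lines, the same threshold prevents the maximum from reaching another half-line. For an incoming soliton it corresponds to the speed
\[
v_*=2\Bigl[\omega\,\frac{6-p}{p+2}\bigl(1-(2/3)^{2\beta}\bigr)\Bigr]^{1/2}.
\]
On star graphs we also show that every soliton slower than $v_*$ goes back to infinity (Proposition \ref{prop:escape}). For $p=5$ and $\omega=1$ one has $v_*\approx0.72$, while the collision simulated in \cite{CN} has speed $0.16$.

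Our second main result, Theorem \ref{thm:as}, concerns $3<p<4+\sqrt3$, $p\neq4$, and any graph $\G\ne\R$ with at least two half-lines. The slow solitons considered in \cite[Section 4.2]{CN}, whether incoming, outgoing or at rest, escape with positive speed and converge locally to an exact soliton. So do all data in an explicit neighborhood of them. On star graphs, escape and convergence hold for every datum in the confinement neighborhood that agrees on the edges other than $e$. No relation between speed and perturbation is assumed there, so the soliton need not separate from the vertex at a linear rate. For the remaining confined solutions we obtain an alternative: either the same conclusion holds, or $c(t)\le C\log t$ for arbitrarily large $t$. We do not exclude the second case, so the question of \cite{CN} remains open in full generality.

For comparison, asymptotic stability on star graphs was studied in \cite{LZ} for smooth nonlinearities that vanish to high order at the origin, which excludes \eqref{NLS}. On the line, Cuccagna and Maeda \cite{CM1,CM2} treat even solutions of \eqref{NLS} for $p\neq4$ near $4$, and for further exponents under spectral and Fermi golden rule conditions; see also \cite{Ma,Ri}. These results do not apply here, since our solutions are not even and the rest of the graph acts on them as a source that need not decay.

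The proof of the threshold refines the counting of preimages of Adami, Serra and Tilli \cite{AST}. Monotonicity of the momentum on star graphs is taken from Kairzhan, Pelinovsky and Goodman \cite{KPG}. The asymptotic analysis follows the virial method of \cite{KMM,Ma}, combined as in \cite{CM1} with a local linear estimate. We absorb the internal mode in a periodic profile with a localized defect, in the spirit of \cite{Be}. The step that adapts the method to graphs is a one-sided virial inequality, in which the radiation is bounded by the \emph{increase} of the soliton velocity (Proposition \ref{prop:rad}).

Section 2 contains preliminaries. Section 3 treats the threshold. In Section 4 we state the asymptotic stability theorem and construct the profile. Section 5 contains the radiation estimate, and Section 6 completes the proof. Section 7 lists what remains open.

\section{Preliminaries}

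\subsection{NLS equation on graphs}
Graphs are connected and have finitely many edges. Vertices of degree two are erased. We write $H$ for minus the Kirchhoff Laplacian, $\ip{u,w}=\operatorname{Re}\int u\bar w$, and
\[
M(u)=\int|u|^2,\quad E(u)=\int\tfrac12|u'|^2-\tfrac1p|u|^p,\quad \mathsf S=E+\tfrac12M,\quad j(u)=\operatorname{Im}(\bar uu').
\]
On the line or a half-line, $P(u)=\int j(u)$. Equation \eqref{NLS} is globally well posed in $H^1(\G)$ and conserves $M$ and $E$ \cite{CFN}. By the usual argument with difference quotients in time, data in $D(H)$ give solutions in $C(\R,D(H))\cap C^1(\R,L^2)$. \emph{Assumption H} means that each point lies on a trail containing two half-lines.

Put $\alpha=(p-2)/2$. The solitons on the line are $Q_\omega(x)=\omega^{1/2\alpha}Q(\sqrt\omega x)$, where
\[
Q(x)=(1+\alpha)^{1/2\alpha}\sech^{1/\alpha}(\alpha x)\sim qe^{-|x|},\qquad q=\tfrac12\int Q^{p-1}e^{x}\,dx .
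\]
The one of mass $\mu$ is $\phi_\mu$, and $E(\phi_\mu)=\mu^{2\beta+1}E(\phi_1)=-\frac{6-p}{2(p+2)}\omega\mu$. The function $\mathsf d(\omega)=E(Q_\omega)+\frac\omega2M(Q_\omega)$ is convex, with derivative $M(Q_\omega)/2$. Hence
\begin{equation}\label{legendre}
\mathsf d(\omega)-\tfrac12\omega m\ge E(\phi_m)\qquad\text{for all }\omega,m>0 .
\end{equation}
Fix a smooth $\chi$ with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. As in \cite{CN}, $\psi_{(x_0,v)}$ equals $e^{-ivx/2}\chi(x)\phi_\mu(x-x_0)$ on the half-line $e$ and vanishes elsewhere. It is incoming when $v>0$.

\subsection{Local form of confinement}\label{sec:local}
Here and in Sections 4--6 we rescale the graph so that $\phi_\mu=Q$. Assume that $\G\ne\R$ has at least two half-lines. Let $\vv$ be the vertex of $e$ and $\B$ the graph without $e$. Set
\[
\mathfrak m=\min\{\|w\|^2_{H^1(\B)}:\ w(\vv)=1\}.
\]
Then $\mathfrak m>1$, because a path from $\vv$ to infinity contributes at least $1$, and $\vv$ has degree at least three. Define
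\[
\Delta(u;\theta,c,\nu)=\|u\|_{H^1(\B)}+\|u_e-e^{i\theta+i\nu(\cdot-c)}Q(\cdot-c)\|_{H^1(\R_+)}+e^{-c}.
\]
Let $\Delta(u)$ be its infimum over $\theta,c$ with $\nu=0$, and $d(u)$ its infimum over $\theta,c$ and $|\nu|\le1$.

\begin{lemma}\label{lem:local}
There is $C_0$ such that, if $\Delta(u)$ is small,
\[
\cH(u):=\mathsf S(u)-\mathsf S(Q)+C_0(M(u)-\mu)^2-\frac{P(u_e)^2}{2M(u)}\simeq d(u)^2 .
\]
If $\Delta(u_0)$ is small, the solution satisfies $\Delta(u(t))\le C\Delta(u_0)$ for all $t$.
\end{lemma}

\begin{proof}
By \cite{We}, near the orbit of $Q$ on the line the quantity $\mathsf S(\psi)-\mathsf S(Q)+C_0(M(\psi)-\mu)^2$ is comparable to the squared $H^1$ distance to the orbit. Apply this to $e^{-i\nu x}\psi$ with $\nu=P(\psi)/M(\psi)$. It follows that $\cH$, computed on the line, is comparable to the squared distance to the boosted solitons.

Now extend $u_e$ to $\psi\in H^1(\R)$ by $u(\vv)e^x$. The added part has action at most $\frac12|u(\vv)|^2\le\frac1{2\mathfrak m}\|u\|_{H^1(\B)}^2$. The action of $u$ on $\B$ is $(\frac12+o(1))\|u\|^2_{H^1(\B)}$. Also $P(\psi)=P(u_e)$ and $M(\psi)-M(u)=O(\|u\|^2_{H^1(\B)})$. Thus $\cH(u)-\cH(\psi)\simeq\|u\|^2_{H^1(\B)}$. The term $e^{-c}$ is controlled by evaluating at $x=0$. Finally, $\cH+P^2/2M$ is conserved and comparable to $\Delta(u)^2$, so the last claim follows by continuity.
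\end{proof}

\section{The confinement threshold}

In this section $2<p<6$ and the mass is arbitrary.

\subsection{An explicit barrier}
\begin{definition}
A \emph{gate} for a half-line $e$ is a splitting $\G=\A\cup\B$ into connected subgraphs that meet in a single vertex $\vv$, such that:
\begin{itemize}
\item[(a)] $e\subset\A$, and either $\A=e$ or $\G$ satisfies Assumption H;
\item[(b)] $\B$ contains two edge-disjoint paths from $\vv$ to infinity.
\end{itemize}
Its \emph{order} is $n=4$ if Assumption H holds and there are three such paths, and $n=3$ otherwise.
\end{definition}

If $\G$ satisfies Assumption H and has at least three half-lines, each half-line $e$ has a gate with all the other half-lines in $\B$. To see this, consider the edges that separate the end of $e$ from all the other ends. They include $e$, and they lie on every path from the end of $e$ to another end. The last of them is not another half-line, since a third one exists. Let $\B$ be the part of $\G$ beyond it. No single edge separates $\vv$ from infinity in $\B$, so (b) follows from Menger's theorem.

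Let $I(\rho)=\int_0^\rho s\sqrt{1-s^{p-2}}\,ds\big/\int_0^1s\sqrt{1-s^{p-2}}\,ds$.

\begin{theorem}\label{thm:barrier}
Consider a gate of order $n$. Let $u_0\in H^1(\G)$ have mass $\mu$ and satisfy
\begin{equation}\label{threshold}
E(u_0)<(2/n)^{2\beta}E(\phi_\mu),\qquad \|u_0\|_{L^\infty(\B)}\le\|u_0\|_{L^\infty(\A)} .
\end{equation}
Then $\mathsf e:=E(u_0)/E(\phi_\mu)\le1$. If $\rho\in[0,1)$ is defined by $I(\rho)=\frac2{n-2}(\mathsf e^{-1/2\beta}-1)$, then for all $t\in\R$
\[
\|u(t)\|_{L^\infty(\B)}\le\rho\,\|u(t)\|_{L^\infty(\A)},\qquad
\int_\B|u(t)|^2\le\frac{4\mu}{3}\,\frac{1-\mathsf e^{1/(2\beta+1)}}{1-\rho^{p-2}} .
\]
In particular this holds for $u_0=\psi_{(x_0,v)}$ if $x_0$ is large and $v^2<4\omega\frac{6-p}{p+2}\bigl(1-(2/n)^{2\beta}\bigr)$.
\end{theorem}

\begin{proof}
Let $u$ have mass $\mu$. Put $a=|u(\vv)|$, $b=\|u\|_{L^\infty(\B)}$, $h=\|u\|_{L^\infty(\A)}$, and suppose $b\le h$. We count the preimages under $|u|$ of a level $s$ that is not a value at a vertex.
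\begin{itemize}
\item If $s<a$, there is one in $\A$ and there are $n-1$ in $\B$.
\item If $a<s<h$, there are two in $\A$. This is clear if $\A=e$. Under Assumption H, follow a trail from a maximum point in both directions until it reaches $\vv$ or infinity.
\item If $a<s<b$, there is one in $\B$. Under Assumption H there are two, by the same argument.
\end{itemize}
So the number $N(s)$ of preimages is at least $n$ for $s<b$, and at least $2$ for $s<h$.

Choose $\omega'=\frac2ph^{p-2}$ and $W(s)=(\omega's^2-\frac2ps^p)^{1/2}$. Then $Q_{\omega'}(0)=h$ and $|Q_{\omega'}'|=W(Q_{\omega'})$, so $\mathsf d(\omega')=2\int_0^hW$. By the coarea formula,
\[
E(u)+\frac{\omega'\mu}2=\int_\G\frac{|u'|^2+W(|u|)^2}2\ge\int_0^hN(s)W(s)\,ds\ge\sigma\,\mathsf d(\omega'),\qquad \sigma=1+\frac{n-2}2I(b/h).
\]
By \eqref{legendre}, $E(u)\ge\sigma E(\phi_{\mu/\sigma})=\sigma^{-2\beta}E(\phi_\mu)$. Thus $\mathsf e\le1$, and along the solution $b/h\le1$ implies $b/h\le\rho<1$. Since $b/h$ is continuous in $t$, the first bound follows.

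On $\B$ use instead $\frac12|u'|^2+\frac12W^2\ge\frac12|u'|W+\frac38W^2$. The term $\frac12|u'|W$ contributes at least $\int_0^aW$, and $\A$ contributes at least $\mathsf d(\omega')-\int_0^aW$. Moreover $W(|u|)^2\ge\omega'(1-\rho^{p-2})|u|^2$ on $\B$. Hence \eqref{legendre} gives $E(u)\ge E(\phi_m)$ with $m=\mu-\frac34(1-\rho^{p-2})\int_\B|u|^2$. This is the second bound.

For the last claim, the mass and energy of $\psi_{(x_0,v)}$ tend to $\mu$ and $E(\phi_\mu)+\mu v^2/8$ as $x_0\to\infty$.
\end{proof}

\subsection{Optimality}
\begin{proposition}
Let $\G$ be the star graph with $N\ge3$ edges and $\A=e$, so that $n=\min(N,4)$. If $(2/n)^{2\beta}$ in \eqref{threshold} is replaced by any smaller number, some datum satisfying \eqref{threshold} has $\|u(\tau)\|_{L^\infty(\B)}>\|u(\tau)\|_{L^\infty(e)}$ at a time $\tau>0$.
\end{proposition}

\begin{proof}
The ratio $\mathsf e$ equals $(2/3)^{2\beta}$ for three half-solitons joined at the vertex. It tends to $2^{-2\beta}$ for two equal solitons far out on different edges. So there are $u_*\ge0$ in $D(H)$, with ratio arbitrarily close to $(2/n)^{2\beta}$, whose maximum $h$ is attained at interior points $x_1$ of $e$ and $x_2$ of another edge.

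Take $w\in C_c^\infty(\R)$ with $0\le w\le w(0)=1$. Put $w_k=w((\cdot-x_k)/\epsilon)$ and $\tau=T\epsilon^2$. The explicit kernel of $e^{-itH}$ on a star (see \cite{ACFN}) gives $\|e^{\pm i\tau H}w_k\|_\infty\le CT^{-1/2}\le\frac14$ for a fixed large $T$. Let $u_0=u_*+\epsilon(w_1+e^{i\tau H}w_2)$. Then $u_0\to u_*$ in $H^1$ as $\epsilon\to0$. Its maximum is at least $h+\frac34\epsilon$ on $e$ and at most $h+\frac14\epsilon$ on $\B$. Since $\|e^{-i\tau H}u_*-u_*\|_\infty=O(\tau^{3/4})$, Duhamel's formula gives
\[
u(\tau)=u_*+\epsilon(e^{-i\tau H}w_1+w_2)+O(\epsilon^{3/2})\quad\text{in }L^\infty .
\]
So at time $\tau$ the two maxima are in the opposite order.
\end{proof}

\subsection{Escape on star graphs}
Call a function on a star graph \emph{symmetric} if it is the same on all edges other than $e$. The flow preserves this property, and $\psi_{(x_0,v)}$ has it.

\begin{proposition}\label{prop:escape}
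On the star graph with $N\ge3$ edges, let $u_0$ be symmetric and satisfy \eqref{threshold} with $\A=e$ and $n=N$. Then the maximum points of $|u(t)|$ lie on $e$ and tend to infinity as $t\to\pm\infty$.
\end{proposition}

The energy bound is optimal here too: the standing wave made of $N$ half-solitons has $\mathsf e=(2/N)^{2\beta}$.

\begin{proof}
For symmetric functions, almost every level below $b$ has at least $N$ preimages. So the proof of Theorem \ref{thm:barrier} applies with $n=N$, and $b/h\le\rho<1$ for all times.

Let $u_1=u_e$ and let $u_2$ be the other component. Set $\psi(x)=u_1(x)$ for $x>0$ and $\psi(x)=u_2(-x)$ for $x<0$. If $u_0\in D(H)$ and $\mathsf h(t)=\psi_x(t,0+)$, then $\psi_x(t,0-)=\mathsf h/(N-1)$. Therefore
\begin{equation}\label{mono}
\frac d{dt}P(\psi)=|\psi_x(0+)|^2-|\psi_x(0-)|^2\ge\tfrac34|\mathsf h|^2,\qquad \int_\R|\mathsf h|^2dt\le C\sup_t\|u(t)\|^2_{H^1}.
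\end{equation}
Extend $w=u_1-u_2$ by zero to $x<0$. Then $iw_t+w_{xx}$ is the sum of a function bounded by $C|w|$ and a Dirac mass at $x=0$ with coefficient in $L^2(\R_t)$. By approximation this remains true for $H^1$ data.

Let $|t_k|\to\infty$. Along a subsequence, $w(t_k+\cdot)$ converges locally uniformly to some $\tilde w\in L^\infty(\R,H^1)$. The limit vanishes for $x<0$ and satisfies $|i\tilde w_t+\tilde w_{xx}|\le C|\tilde w|$. We claim that $\tilde w=0$. Let $\varphi=\tau(x-R-2)^2$. For $F\in L^2(\R^2)$ supported in $0\le x\le R+1$ we have the Carleman inequality
\[
\|e^\varphi(iF_t+F_{xx})\|_2^2\ge4\iint\varphi'^2\varphi''|e^\varphi F|^2\ge32\tau^3\|e^\varphi F\|_2^2 .
\]
It comes from the commutator of the symmetric and antisymmetric parts of the conjugated operator. Apply it to $F=\sech(t)\,(1-\chi(x-R+1))\,\tilde w$. For large $\tau$ we get $\tau^{3/2}\|e^\varphi F\|_2\le Ce^{4\tau}$. Hence $\tilde w=0$ for $x<R$, and $R$ is arbitrary.

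Thus $u_1(t)-u_2(t)\to0$ locally uniformly. A bounded sequence of maximum points would then force $b/h\to1$, which is impossible.
\end{proof}

\section{Asymptotic stability: statement and periodic profiles}

From now on we use the setting of Section \ref{sec:local} and assume
\begin{equation}\label{range}
3<p<4+\sqrt3,\qquad p\ne4 .
\end{equation}
In particular $f$ is of class $C^2$.

\begin{theorem}\label{thm:as}
Let $\G\ne\R$ have at least two half-lines. There are $\delta_*,\sigma,C>0$ with the following property. In each of the cases below there are continuous functions $\theta,c$ and numbers $\omega_+>0$, $v_+\ge0$ such that $\Delta(u(t);\theta(t),c(t),0)\le C\Delta(u_0)$ and, as $t\to+\infty$,
\begin{equation}\label{relax}
c(t)\to\infty,\qquad \frac{c(t)}t\to v_+,\qquad e^{-i\theta(t)}u_e(t,c(t)+y)\to e^{iv_+y/2}Q_{\omega_+}(y)
\end{equation}
locally uniformly in $y$.
\begin{itemize}
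\item[(i)] $\delta:=|v|+e^{-x_0}\le\delta_*$ and $\|u_0-\psi_{(x_0,v)}\|_{H^1}\le e^{-x_0}+\delta_*\max(-v,0)$. In this case $C^{-1}\delta\le v_+\le C\delta$.
\item[(ii)] $\G$ is a star graph, $u_0$ is symmetric and $\Delta(u_0)\le\delta_*$. In this case $\int_0^\infty e^{-2kc(t)}dt<\infty$ for all $k>\sqrt{\omega_+}$.
\item[(iii)] $\Delta(u_0)\le\delta_*$, and the center of the confined soliton satisfies $\int_0^\infty e^{-\sigma c(t)}dt<\infty$.
\end{itemize}
\end{theorem}

The center is determined up to $O(\Delta(u_0))$, so the condition in (iii) is unambiguous. It holds if $\liminf c(t)/\log t>1/\sigma$. The theorem is proved in Section 6. Until then we work on the line.

\subsection{The linearized equation}
Let $\cL_\omega=-\partial_x^2+\omega-f'(Q_\omega)$ and $\cL=\cL_1$. On real and imaginary parts $\cL$ acts as $L_+=-\partial_x^2+1-(p-1)Q^{p-2}$ and $L_-=-\partial_x^2+1-Q^{p-2}$. The next lemma rests on an identity of \cite{CGNT}, where the eigenvalues in the gap are also counted; see \cite[Proposition 1.2]{CM2} for embedded eigenvalues. We give a proof because we also need the threshold and the tail.

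\begin{lemma}\label{lem:spec}
There is $\lambda\in(\frac12,1)$ such that, for $\tau>0$, the system
\begin{equation}\label{eig}
L_+X=\tau Y,\qquad L_-Y=\tau X
\end{equation}
has a nonzero solution with $X',Y'\in L^2$ if and only if $\tau=\lambda$. Up to a factor this solution is unique, real and even. It satisfies $\ip{X,Y}>0$ and $\frac12(X+Y)\sim\mathsf a_0e^{-\kappa|x|}$, where $\kappa=\sqrt{1-\lambda}$ and $\mathsf a_0\ne0$.
\end{lemma}

\begin{proof}
Let $T=\tanh(\alpha x)$, $\mathsf D=\partial_x+T$, and $P_k=-\partial_x^2-k(k+\alpha)\sech^2(\alpha x)$ for $k>-\alpha$. The eigenvalues of $P_k$ are $-(k-m\alpha)^2$, for the integers $0\le m<k/\alpha$. It has a zero resonance only if $k/\alpha$ is an integer. Put $L_2=1+P_{1-\alpha}$ and $L_3=1+P_{\alpha-1}$. Direct computation gives
\[
L_-=\mathsf D^*\mathsf D=1+P_1,\qquad \mathsf D\mathsf D^*=L_2,\qquad \mathsf DL_+\mathsf D^*=\mathsf D^*L_3\mathsf D=:\mathsf K .
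\]
One of $L_2,L_3$ is at least $1$, and the other is at least $1-(\alpha-1)^2>\frac14$.

At infinity, solutions of \eqref{eig} behave like those of the system without potential. We first show that the solution decaying like $e^{-\sqrt{1+\tau}x}$ at $+\infty$ cannot decay at $-\infty$. Suppose it does. Then $W=\mathsf D^2Y$ and $Z=-L_3W/\tau$ satisfy $L_3W=-\tau Z$ and $L_2Z=-\tau W$. Both may be taken positive near $+\infty$. Let $(x_1,\infty)$ be the maximal interval on which both are positive, with $x_1\ge-\infty$. One of them vanishes at $x_1$. But $\int_{x_1}^\infty WL_3W=\int_{x_1}^\infty ZL_2Z<0$, against the positivity of $L_2$ and $L_3$. This excludes $\tau>1$. It also gives $\mathsf a_0\neq0$ for any eigenvalue $\tau<1$.

For $0<\tau\le1$, the function $h=\mathsf DY$ determines $(X,Y)$ and solves $\mathsf Kh=\tau^2h$. The quadratic form of $\mathsf K-1$ is
\[
\mathfrak q(h)=\ip{P_{\alpha-1}\mathsf Dh,\mathsf Dh}+\ip{P_1h,h}.
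\]
It extends continuously to $\{h:h'\in H^1\}$, where $C_c^\infty$ is dense. By \eqref{range}, $P_{\alpha-1}$ and $P_1$ have two eigenvalues in total, and $P_1$ has no resonance. Hence $\mathfrak q$ is positive definite on a subspace of codimension at most two. So the solutions of $\mathsf Kh=\tau^2h$ in this space, for $0\le\tau\le1$, span at most two dimensions. One of them is $Q$, with $\tau=0$.

Using $\int\sech^{2m}=2,\frac43,\frac{16}{15}$ for $m=1,2,3$, we find
\[
\mathfrak q(T)=-\frac{16}{15\alpha}(\alpha^2-1)^2<0 .
\]
So the other one is an odd eigenfunction $h$, with eigenvalue $\lambda^2<1$. Since $h\perp\ker\mathsf D$, we have $\lambda^2\ge\inf\operatorname{spec}L_3\cdot\inf\operatorname{spec}L_2>\frac14$. Then $X=\mathsf D^*h/\lambda$ and $Y=L_+X/\lambda$ solve \eqref{eig}, and $\lambda\ip{X,Y}=\|h\|_2^2$.
\end{proof}

Put $\gamma=\frac23\kappa$, so that $\gamma<\kappa<2\gamma<1$. Let $L^2_\gamma$ and $H^1_\gamma$ be the spaces with weight $e^{\gamma|x|}$, and let $\|w\|_\loc=\|e^{-\gamma|x|/4}w\|_2$. Let $\cT$ be the real span of
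\[
iQ,\quad Q',\quad ixQ,\quad Q/\alpha+xQ',\quad X,\quad iY .
\]
Then $\cL\cT\subset i\cT$, and the form $\ip{i\cdot,\cdot}$ is nondegenerate on $\cT$.

\begin{lemma}\label{lem:liou}
For every $\epsilon>0$ there is $B$ such that every $w\in L^2(\R,H^1)$ with $\ip{iw(t),\cT}=0$ satisfies
\[
\int\|w\|_\loc^2\,dt\le\epsilon\int\|e^{-|x|/B}w_x\|_2^2\,dt+B\int\|iw_t-\cL w\|^2_{L^2(-B,B)}\,dt .
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $t$ of the real and imaginary parts. It suffices to prove the inequality at each frequency, uniformly. If this fails, there are $B_k\to\infty$, frequencies $\tau_k$ and functions $w_k$ violating it, with $\|w_k\|_\loc=1$. Since $\|e^{-|x|/B_k}w_k'\|_2^2\le1/\epsilon$, a subsequence converges in the norm $\|\cdot\|_\loc$ to some $w\ne0$ with $w'\in L^2$. If $|\tau_k|\to\infty$, the equation forces $w=0$. Otherwise $w$ corresponds to a solution of \eqref{eig} for a real $\tau$. By Lemma \ref{lem:spec} and the known kernels of $L_\pm$, it lies in the complexification of $\cT$. The orthogonality conditions then give $w=0$.
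\end{proof}

\subsection{Periodic profiles}
We write $z=re^{-i\vartheta}$ and $F=\sum_kF_k(x)e^{-ik\vartheta}$.

\begin{proposition}\label{prop:profile}
For small $|z|$ there are even functions $U(z)\in H^1_\gamma$ and $\Gamma(z)\in L^\infty$, and a number $\omega(r)$, all of class $C^1$ in $z$, such that
\begin{equation}\label{profile}
i\lambda U_\vartheta+U_{xx}-\omega U+f(U)=G:=1_{[-1,1]}\Gamma,\qquad i\lambda\Gamma_\vartheta=\cL\Gamma .
\end{equation}
Moreover $\omega(0)=1$, $U(0)=Q$ and $DU(0)z=X\operatorname{Re}z+iY\operatorname{Im}z$. The function $\Gamma$ satisfies $\ip{i\Gamma,\cT}=0$ and
\begin{equation}\label{Gamma}
\|\Gamma\|_{W^{1,\infty}}+r\|D\Gamma\|_\infty\le Cr^2,\qquad \sup_x\int_0^{2\pi}|\Gamma|^2d\vartheta\le C\int_0^{2\pi}\|G\|_2^2\,d\vartheta .
\end{equation}
Finally, with $\kappa_r=\sqrt{\omega-\lambda}$ and some $\mathsf a_r\to\mathsf a_0$,
\begin{equation}\label{tail}
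U=Q_\omega+\mathsf a_rz\,e^{-\kappa_rx}+O(re^{-2\gamma x})\qquad(x\ge0),
\end{equation}
and the first derivatives of the remainder in $\vartheta$ and $x$ obey the same bound.
\end{proposition}

\begin{proof}
\emph{The linear problem.} Let $\cY^s=H^s_\vartheta L^2_\gamma$. We seek solutions with real and even Fourier coefficients. Put $\xi=X\cos\vartheta-iY\sin\vartheta$ and $\cL'=\partial_\omega\cL_\omega|_{\omega=1}$. Given $F$, we solve
\begin{equation}\label{linear}
i\lambda w_\vartheta-\cL w-m\cL'\xi-1_{[-1,1]}\Gamma^\flat=F
\end{equation}
for $w\perp\xi$, $m\in\R$, and a bounded solution $\Gamma^\flat$ of $i\lambda\Gamma^\flat_\vartheta=\cL\Gamma^\flat$ with harmonics $|k|\ge2$. The harmonics $\pm k$ form a system, whose homogeneous part is \eqref{eig} with $\tau=k\lambda$ for the functions $w_k\pm w_{-k}$.

For $k=0$, $L_+$ is invertible on even functions. For $k=1$ the index is zero, and $\xi$ spans the kernel and cokernel. Differentiate the rescaled identity $\cL_\omega\xi_\omega=i\omega\lambda\partial_\vartheta\xi_\omega$ and pair with $\xi$. This shows that the mean of $\ip{\cL'\xi,\xi}$ is $\lambda\ip{X,Y}\ne0$, so $m$ is determined.

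For $k\ge2$ put $\varsigma=\sqrt{k\lambda-1}$. Without the potential, the equation for $w_{-k}$ is coercive. The equation $w_k''+\varsigma^2w_k=\Phi$ is solvable in the even weighted space exactly when $\Phi\perp\cos\varsigma x$. In that case
\begin{equation}\label{volterra}
w_k(x)=\varsigma^{-1}\int_{|x|}^\infty\sin(\varsigma(y-|x|))\Phi(y)\,dy .
\end{equation}
So the index is $-1$. With the potential, the kernel is trivial by Lemma \ref{lem:spec}. The cokernel is therefore spanned by one even solution $e_k\in L^2_{-\gamma}$, which is bounded. It is not orthogonal to $1_{[-1,1]}e_k$, so \eqref{linear} is uniquely solvable with $(\Gamma^\flat_k,\Gamma^\flat_{-k})\in\R e_k$. By \eqref{volterra}, for large $k$ the potential is a perturbation of size $O(k^{-1/2})$. Likewise $e_k=(\cos\varsigma x,0)+O(k^{-1/2})$ uniformly. Hence $\|e_k\|_\infty\le C\|e_k\|_{L^2(-1,1)}$ for all $k$, and
\begin{equation}\label{linbound}
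\|w\|_{\cY^{s+1/2}}+\|w_x\|_{\cY^s}+|m|+\Bigl(\sum|k|^{2s}\|\Gamma^\flat_k\|_\infty^2\Bigr)^{1/2}\le C\|F\|_{\cY^s}.
\end{equation}

\emph{The nonlinear problem.} Set $\omega=1+m$, $U=Q_\omega+r(\xi+w)$ and $\Gamma=r\Gamma^\flat$. Then \eqref{profile} is \eqref{linear} with
\[
F=\Bigl(m+f'(Q)-\int_0^1f'\bigl(Q_\omega+sr(\xi+w)\bigr)ds\Bigr)(\xi+w)-m\cL'\xi .
\]
Note that $F_\vartheta=(m+f'(Q)-f'(U))(\xi+w)_\vartheta-m\cL'\xi_\vartheta$. Since $f\in C^2$, the map $(r,m,w)\mapsto F$ is $C^1$ from $\R^2\times(\cY^1\cap L^\infty)$ to $\cY^1$. At the origin it vanishes, together with its derivative in $(m,w)$. The implicit function theorem gives a solution which is $C^1$ in $r$ and of size $O(r)$. The symmetry $(r,\vartheta)\mapsto(-r,\vartheta+\pi)$ shows that $m$ is even.

Suppose $F=O(r)$ in $\cY^s$, with $1\le s<\frac32$. By \eqref{linbound}, $w$ is bounded in $C_\vartheta^{s-1/2}L_x^\infty$ and $w_\vartheta$ in $\cY^{s-1/2}$. The formula for $F_\vartheta$ then gives $F=O(r)$ in $\cY^{s'}$ for all $s'<s+\frac12$. Two steps yield $F=O(r)$ in $\cY^{7/4}$. Since $\frac74>\frac32$, interpolation gives the $C^1$ dependence on $z$, and \eqref{Gamma} follows. The frequencies $k\lambda$, $|k|\geq2$, differ from those in $\cT$, so $\ip{i\Gamma,\cT}=0$.

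\emph{The tail.} Let $W=U-Q_\omega$ and $\Phi=f(U)-f(Q_\omega)-G$. We have $|f'(U)|\le Ce^{-\gamma|x|}$, $|W|+|W_\vartheta|\le Cre^{-\gamma|x|}$, and $W=O(r)$ in $\cY^2$. Differentiating $f(U)$ twice in $\vartheta$, we get $\Phi=O(r)$ in $H^{7/4}_\vartheta L^2_{2\gamma}$. Now solve $-W_k''+(\omega-k\lambda)W_k=\Phi_k$, by convolution if $k\le1$ and as in \eqref{volterra} if $k\ge2$. For $k\ne1$,
\[
(1+|k|)^{1/2}|W_k|+|W_k'|\le C\|\Phi_k\|_{L^2_{2\gamma}}e^{-2\gamma x}.
\]
For $k=1$ the same holds after subtracting a multiple of $e^{-\kappa_rx}$. Summing gives \eqref{tail}. Since $W/r\to\xi$, we have $\mathsf a_r\to\mathsf a_0$.
\end{proof}

The next lemma takes the place of a Fermi golden rule. The tail of the internal mode overtakes that of the soliton, so $U$ has a zero. There $f$ is not smooth, and this produces radiation at high harmonics.

\begin{lemma}\label{lem:nobreather}
For small $r>0$, $G$ does not vanish identically on the circle $|z|=r$.
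\end{lemma}

\begin{proof}
Let $x_r\to\infty$ be the point at which the first two terms of \eqref{tail} have equal modulus. All zeros of $U$ in $x\ge0$ lie within $o(1)$ of $x_r$. Moreover $U(\vartheta,x_r+y)/Q_\omega(x_r)\to e^{-y}\pm e^{-\kappa y-i\vartheta}$ in $C^1_\loc$. So for small $r$ there is exactly one zero $(\vartheta_*,x_*)$, and it is nondegenerate. Since $U(-\vartheta)=\overline{U(\vartheta)}$, we may shift $\vartheta$ by $\pi$ and assume $\vartheta_*=0$. Then
\[
U=a(x-x_*)+ib\vartheta+o(|x-x_*|+|\vartheta|),\qquad a,b\in\R\setminus\{0\}.
\]
Fix such an $r$ and suppose $G=0$. Let $F=f(U)$ and $\varsigma_k=\sqrt{k\lambda-\omega}$. Since $U_k$ is even and decays,
\begin{equation}\label{norad}
\int_0^\infty F_k(x)\cos(\varsigma_kx)\,dx=0\qquad(k\ge2).
\end{equation}
Let $\Pi_K$ be the projection on the harmonics $K\le|k|<2K$. The kernels that express $U_k$ through $F_k$ are $O(|k|^{-1/2})$. By Minkowski's inequality,
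\begin{equation}\label{gain}
\|\Pi_KU\|_{L^\infty_xL^2_\vartheta}\le CK^{-1/2}\|\Pi_KF\|_{L^1_xL^2_\vartheta}.
\end{equation}

Assume $U\in L^\infty_xH^s_\vartheta$ with $s>\frac32$. This holds for $s=\frac74$. With a smooth dyadic partition of unity, write $F=F^{\rm out}+\sum_\rho F^\rho$ on $x\geq 0$. Here $F^\rho$ is supported at distance about $\rho$ from the zero. The Moser estimate and \eqref{tail} give $\|F^{\rm out}(\cdot,x)\|_{H^s}\le Ce^{-(p-2)\kappa_rx}$. For $|x-x_*|\le2\rho$, the function $\rho^{-1}U(\rho\,\cdot,x)$ is bounded in $H^s(-4,4)$, because $s>\frac32$. Its modulus is comparable to $1$ on the rescaled support of $F^\rho$. By the homogeneity of $f$,
\begin{equation}\label{pieces}
\|\Pi_KF^\rho\|_{L^1_xL^2_\vartheta}\le C\rho^{p+1/2}\min\{1,(K\rho)^{-s}\},\qquad \|\Pi_KF^{\rm out}\|_{L^1_xL^2_\vartheta}\le CK^{-s}.
\end{equation}
If $s<p+\frac12$ the sum is $O(K^{-s})$, and \eqref{gain} raises $s$ by any amount less than $\frac12$. After finitely many steps we may take $s>p+\frac12$.

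Split $F$ at distance $L/K$ from the zero, with $L$ large. By \eqref{pieces}, the outer part contributes to \eqref{norad} a sequence whose norm in $\ell^2(K\le k<2K)$ is at most $CK^{-p-1/2}L^{p+1/2-s}$. In the inner part substitute $(x-x_*,\vartheta)=(y,t)/K$. As $K\to\infty$, its contribution is
\[
K^{-p-1}\bigl(\cos(\varsigma_kx_*)J_L(k/K)+o(1)\bigr),\qquad J_L(\tau)=\frac1{2\pi}\iint f(ay+ibt)\,\chi_0\bigl(\tfrac yL,\tfrac tL\bigr)e^{i\tau t}dy\,dt,
\]
where $\chi_0$ is the cut-off. Now $f(\zeta)=\frac2p\partial_{\bar\zeta}|\zeta|^p$, and $p$ is not an even integer. Hence, away from the origin, the Fourier transform of $f$ on $\R^2$ has modulus $c_p|\cdot|^{-p-1}$ with $c_p>0$. So $|J_L|\ge c>0$ on $[1,2]$ for all large $L$. The mean of $\cos^2(\varsigma_kx_*)$ over $K\le k<2K$ tends to $\frac12$. Thus the inner part has $\ell^2$ norm at least $c'K^{-p-1/2}$. For large $L$ this contradicts \eqref{norad}.
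\end{proof}

\section{The radiation estimate}

Let $\psi\in C(J,H^1(\R))$ solve $i\psi_t+\psi_{xx}+f(\psi)=\cR$ on a time interval $J$, with $\cR$ supported in $0\le x\le2$. We allow two kinds of source. Either $\cR\in C(J,L^2)$, or $\cR$ is a multiple of the Dirac mass at $0$ and $\psi\in C^1(J,L^2)\cap C(J,H^2(\R\setminus\{0\}))$. In the second case a derivative at $0$ means the average of its one-sided limits.

Assume that each $\psi(t)$ is within $C\delta$, in $H^1$, of some $e^{i\theta}Q(\cdot-c)$ with $e^{-c}\le C\delta$. The symbol $o(1)$ refers to $\delta\to0$, with all other constants fixed.

\subsection{Modulation}
For $\pi=(\theta,c,\nu,\ell,z)$ and $y=x-c$, put
\[
\cU=e^{i\theta+i\nu y}\ell^{1/\alpha}U(z,\ell y),\qquad G_\pi=e^{i\theta+i\nu y}\ell^{2+1/\alpha}G(z,\ell y).
\]
By the implicit function theorem we can write
\[
\psi=\cU+\eta,\qquad \eta(t,x)=e^{i\theta}w(t,y),\qquad \ip{iw,\cT}=0 .
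\]
Here $\pi$ is a $C^1$ function of $\psi$, and $\|\eta\|_{H^1}+|\nu|+|\ell-1|+|z|\le C\delta$. Let
\[
\Mod=(\dot\theta-\ell^2\omega-\nu^2,\ \dot c-2\nu,\ \dot\nu,\ \dot\ell,\ \dot z+i\lambda\ell^2z),\qquad g=\|G(z)\|_2,
\]
and $\cD=\|w\|_\loc+g+|\Mod|$. By \eqref{profile} and the symmetries of the equation,
\begin{equation}\label{eta}
i\eta_t+\eta_{xx}+f(\eta)=\cR+\cS,\qquad \|e^{\gamma|y|/2}\cS\|_2\le C\cD,
\end{equation}
where $\cS=f(\cU)+f(\eta)-f(\cU+\eta)-G_\pi-i\,\Mod\cdot\partial_\pi\cU$. Equivalently,
\begin{equation}\label{w}
iw_t-\cL w=(\dot\theta-1)w+i\dot cw_y+O(\delta|w|)+e^{-i\theta}\bigl(\cR-G_\pi-i\,\Mod\cdot\partial_\pi\cU\bigr).
\end{equation}
The left side is orthogonal to $\cT$. Pairing with $\cT$ therefore gives
\begin{equation}\label{mod}
|\Mod|\le C\bigl(\delta\|w\|_\loc+g+e^{-\gamma c}\|\cR\|_{H^{-1}}\bigr).
\end{equation}

If $i\eta_t+\eta_{xx}+f(\eta)=F$ and $\varphi(x)$ is bounded with its derivatives, then
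\begin{equation}\label{ids}
\begin{aligned}
\frac d{dt}\int\varphi|\eta|^2&=2\int\varphi'j(\eta)+2\ip{F,i\varphi\eta},\\
\frac d{dt}\int\varphi j(\eta)&=\int\Bigl(2\varphi'|\eta_x|^2-\tfrac12\varphi'''|\eta|^2-\tfrac{p-2}p\varphi'|\eta|^p\Bigr)+\ip{F,2\varphi\eta_x+\varphi'\eta}.
\end{aligned}
\end{equation}
Define $M_s=M(\psi)-M(\eta)$, $P_s=P(\psi)-P(\eta)$ and $\tilde\nu=P_s/M_s$. By \eqref{ids},
\begin{equation}\label{MP}
\dot M_s=2\ip{\cR,i\cU}-2\ip{\cS,i\eta},\qquad \dot P_s=2\ip{\cR,\cU_x}-2\ip{\cS,\eta_x}.
\end{equation}
Since $U$ is even, $P(\cU)=\nu M(\cU)$. Together with $\ip{iw,Q'}=0$, this gives $\tilde\nu-\nu=o(1)\|w\|_\loc$.

\subsection{A one-sided virial inequality}
For a large constant $A$ and $\ip y=(1+y^2)^{1/2}$, let
\[
\zeta=e^{-\ip y/A},\qquad \varphi(y)=\int_{-\infty}^y\zeta^2,\qquad V=\zeta e^{-i\tilde\nu y}w,\qquad D=\partial_x-i\tilde\nu .
\]
The weight $\varphi$ is exponentially small on the support of $\cR$. Define $\N^2=\|V_y\|_2^2+\cD^2$ and
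\[
\cE=|\ip{\cR,2\varphi D\eta+\varphi'\eta}|+|\ip{\cR,\cU_x}|+|\ip{\cR,i\cU}|+e^{-2\gamma c}\|\cR\|_{H^{-1}}^2 .
\]

\begin{proposition}\label{prop:rad}
There are $A,a,C>0$ such that, for small $\delta$ and all $t_1<t_2$ in $J$,
\begin{equation}\label{rad}
\int_{t_1}^{t_2}\N^2\le a\bigl(\tilde\nu(t_2)-\tilde\nu(t_1)\bigr)+C\delta^2+C\int_{t_1}^{t_2}\cE,\qquad |\dot M_s|+|\dot{\tilde\nu}|\le C(\N^2+\cE).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ is independent of $A$ and $B$, and time integrals run over $[t_1,t_2]$. For $1\le B\le A/2$ and $A\delta\le1$ we have
\begin{equation}\label{hardy}
|V(y)|\le C\ip y^{1/2}\N,\qquad \|e^{-|y|/B}w_y\|_2+B^{-1}\|e^{-|y|/B}w\|_2\le C\N .
\end{equation}
The second bound in \eqref{rad} now follows from \eqref{eta} and \eqref{MP}.

\emph{Step 1: the virial functional.} Let $\mathcal I=\int\varphi(y)(j(\eta)-\tilde\nu|\eta|^2)$, so that $|\mathcal I|\le CA\delta^2$. By \eqref{ids},
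\begin{align*}
\dot{\mathcal I}={}&2\|V_y\|_2^2+\int(\log\zeta)''|V|^2-\tfrac{p-2}p\int\zeta^2|w|^p-(\dot c-2\tilde\nu)\int j(V)\\
&-\dot{\tilde\nu}\int\varphi|w|^2+\ip{\cR+\cS,2\varphi D\eta+\varphi'\eta}.
\end{align*}
The second term is $O(A^{-1}\N^2)$, because $(\log\zeta)''=-A^{-1}\ip y^{-3}$. For the third we integrate by parts, as in \cite{KMM}:
\[
\int e^{|y|/A}|V|^3\le3A\int e^{|y|/A}|V|^2|V_y|\le CA\|w\|_\infty^{1/2}\Bigl(\int e^{|y|/A}|V|^3\Bigr)^{1/2}\|V_y\|_2 .
\]
Thus $\int\zeta^2|w|^p\le CA^2\delta\N^2$. The fourth and fifth terms are $o(1)(\N^2+\cE)$.

In the last term split $\varphi=\varphi(0)+(\varphi-\varphi(0))$. Since $|\varphi-\varphi(0)|\le|y|$,
\[
|\ip{\cS,2(\varphi-\varphi(0))D\eta+\varphi'\eta}|\le C\cD\N .
\]
By \eqref{MP}, $2\ip{\cS,D\eta}=-\mu\dot{\tilde\nu}+O(\delta\N^2+\cE)$. Hence, for $A$ large and then $\delta$ small,
\begin{equation}\label{step1}
\frac d{dt}\bigl(\mathcal I+\mu\varphi(0)\tilde\nu\bigr)\ge\N^2-C\cD^2-C_A\cE .
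\end{equation}

\emph{Step 2: the defect.} Let $\tilde\Gamma=e^{i\nu y}\Gamma(z,\ell y)$. Let $\chi_B$ be a standard cut-off equal to $1$ on $|y|\le B/2$ and supported in $|y|\le B$. Put
\[
\mathcal J=\ip{iw,\chi_B\tilde\Gamma},\qquad \tilde g=B^{-1/2}\|\Gamma(z)\|_{L^2(-2B,2B)}+\|\Gamma(z)\|_\loc .
\]
We differentiate $\mathcal J$ using \eqref{w}. The source $\cR$ does not contribute, since $c>B+2$. The remaining terms are the following.
\begin{itemize}
\item The term $G_\pi$ contributes at most $-g^2/2$.
\item The commutator of $\cL$ and $\chi_B$ gives $\ip{2\chi_B'w_y+\chi_B''w,\tilde\Gamma}$. By \eqref{hardy} this is $O(B^{-1/2}\N\tilde g)$.
\item Since $\ip{i\Gamma,\cT}=0$, the term $\Mod\cdot\partial_\pi\cU$ gives at most $(CB^{-1}+o(1))\N\tilde g$.
\item By \eqref{profile} and \eqref{Gamma}, $i\tilde\Gamma_t-\cL\tilde\Gamma=2i\nu\tilde\Gamma_y+O(\delta|\tilde\Gamma|+\delta\ip y|\Mod|)$. After an integration by parts, this term and the first three terms on the right of \eqref{w} give $o(1)\N(\tilde g+\N)$.
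\end{itemize}
Therefore $\dot{\mathcal J}\le-g^2/2+(CB^{-1/2}+o(1))(\N^2+\tilde g^2)$.

To bound $\tilde g$, use the time $s=\int\ell^2dt$. On an interval $[s_0,s_0+2\pi/\lambda]$, the distance between $z(s)$ and $z(s_0)e^{-i\lambda(s-s_0)}$ is at most $C$ times the $L^2$ norm of $\Mod$ on that interval. Along the exact rotation, $\int\tilde g^2\le C\int g^2$ by \eqref{Gamma}. Since $\Gamma$ is Lipschitz in $z$, summing over such intervals gives $\int\tilde g^2\le C\int\N^2+C\delta^2$. Hence
\begin{equation}\label{step2}
\int g^2\le(CB^{-1/2}+o(1))\int\N^2+C_B\delta^2 .
\end{equation}

\emph{Step 3: the local norm.} Given $\epsilon$, let $B_1$ be the constant of Lemma \ref{lem:liou}. Multiply $w$ by a cut-off in time that is supported in $[t_1,t_2]$ and equals $1$ on $[t_1+1,t_2-1]$, and apply the lemma. By \eqref{w}, \eqref{mod} and \eqref{hardy},
\[
\int\cD^2\le(C\epsilon+o(1))\int\N^2+C_{B_1}\Bigl(\delta^2+\int g^2+\int\cE\Bigr).
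\]
Insert \eqref{step2}. Choose first $\epsilon$ small, then $B$ large, then $A$ large, and finally $\delta$ small. The coefficient of $\int\N^2$ is then small enough for the term $C\cD^2$ in \eqref{step1} to be absorbed. Integrating \eqref{step1} gives \eqref{rad}.
\end{proof}

\begin{lemma}\label{lem:conv}
Suppose that $\int_0^\infty\cD^2<\infty$, that $M_s$ and $\tilde\nu$ have bounded variation, and that $\psi$ is uniformly continuous in $L^2$. Then there are $\omega_+$ and $v_+=2\lim\tilde\nu$ such that $c(t)/t\to v_+$ and $e^{-i\theta}\psi(t,c+y)\to e^{iv_+y/2}Q_{\omega_+}(y)$ locally uniformly.
\end{lemma}

\begin{proof}
The function $\|w\|_\loc$ is uniformly continuous and square integrable, so it tends to zero. As $w$ is bounded in $H^1$, it tends to zero locally uniformly. Suppose $|z(t_k)|\to r>0$ for some $t_k\to\infty$. Since $\Mod\in L^2$, the path $z(t_k+\cdot)$ asymptotically travels around the circle $|z|=r$. Since $g\in L^2$, $G$ vanishes on that circle, contrary to Lemma \ref{lem:nobreather}. So $z\to0$. The convergence of $M_s$ and $\tilde\nu$ now gives that of $\ell$ and $\nu$. Finally, $\dot c-2\nu\in L^2$.
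\end{proof}

\section{Proof of asymptotic stability}

By Lemma \ref{lem:local}, $\Delta(u(t))\le C\delta$ for all $t$. Here $\delta$ is as stated in case (i), and $\delta=\Delta(u_0)$ in the other cases.

\subsection{General confined solutions}
We prove case (iii). Apply Section 5 to $\psi=\chi u_e$. The source is
\[
\cR=2\chi'u_x+\chi''u+f(\chi u)-\chi f(u).
\]
Write $d=d(u(t))\le C\delta$. The decomposition is Lipschitz, and it is exact on boosted solitons. Hence
\[
\|\cR\|_2+\|\eta\|_{H^1}+|z|+|\ell-1|+e^{-c}\le Cd,\qquad \|\cU\|_{H^1(0,2)}\le C(e^{-c}+de^{-\gamma c/2}).
\]
With $\sigma=2/A$, which we may take less than $\gamma/2$, this gives
\begin{equation}\label{Ebound}
\cE\le C(\delta e^{-c}+\delta^2e^{-\sigma c}),\qquad |\Mod|=o(1)d .
\end{equation}
If $\int e^{-\sigma c}<\infty$, then $c\to\infty$ because $\dot c$ is bounded. Proposition \ref{prop:rad} and Lemma \ref{lem:conv} give \eqref{relax}.\qed

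\subsection{Slow solitons}
We prove case (i), keeping the same notation. We use a localized momentum, as in \cite{MM}. Let
\[
\mathsf P=P_s+\int\chi(4x/c)\,j(\eta)=P(u_e)+O(d^2).
\]
By \eqref{ids}, \eqref{MP} and \eqref{Ebound},
\begin{equation}\label{newton}
\dot{\mathsf P}=2\ip{\cR,\cU_x}+O(d^2/c),\qquad \dot c=2\mathsf P/\mu+o(\delta)=2\tilde\nu+o(\delta).
\end{equation}
Put $R=(1-\mathfrak m)/(1+\mathfrak m)<0$ and $\mathcal K=\mathsf P^2/\mu-2q^2Re^{-2c}$. The hypothesis on $u_0$ gives $\mathcal K(0)\ge c_0\delta^2$ for a fixed $c_0>0$. Fix a small $\epsilon>0$, and then take $\delta_*$ small.

\emph{Approach.} Suppose $v>0$ and $e^{-c(0)}<\epsilon\delta$. Then $d(0)\le Ce^{-c(0)}$ and $\dot c(0)\le-\delta/2$. Let $\cH_1$ be the functional of Lemma \ref{lem:local} with $\mathsf P$ in place of $P(u_e)$. Then $\cH_1\simeq d^2$, and $\cH_1+\mathsf P^2/2M(u)$ is constant. By \eqref{newton}, $|\dot\cH_1|\le C\delta(de^{-c}+d^2/c)$. As long as $\dot c\le-\delta/4$, we may use $c$ as the variable:
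\[
\Bigl|\frac d{dc}\sqrt{\cH_1}\Bigr|\le Ce^{-c}+\frac Cc\sqrt{\cH_1}.
\]
Gronwall's lemma gives $\cH_1\le Ce^{-2c}$. So $\mathsf P^2$ changes by $O(\epsilon^2\delta^2)$ while $e^{-c}\le\epsilon\delta$. Hence the bound on $\dot c$ persists until $e^{-c}=\epsilon\delta$, and $\mathcal K$ has then changed by $O(\epsilon^2\delta^2)$.

\emph{Collision.} Consider times at which $e^{-c}\ge\epsilon\delta/2$. Then $\cU_x=qe^{i\theta+x-c}+o(\delta)$ in $L^2(1,2)$. Let
\[
\Xi=(H+1)^{-1}\bigl[(2\chi'+\chi'')e^x\bigr].
\]
On $e$ it equals $(1-\chi)e^x+Re^{-x}$. On $\B$ it is $1+R$ times the minimizer that defines $\mathfrak m$. Indeed, the Kirchhoff condition at $\vv$ reads $1-R=\mathfrak m(1+R)$. An integration by parts gives
\[
2\ip{\cR,\cU_x}=2qe^{-c}\operatorname{Re}\Bigl(e^{-i\theta}\int_\G u(\Xi''-\Xi)\Bigr)+o(\delta^2).
\]
Let $\Theta=e^{-i\theta}\int_\G u\,\Xi=O(\delta|\log\delta|)$. By \eqref{NLS},
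\[
e^{-i\theta}\int_\G u(\Xi''-\Xi)=-i\dot\Theta+(\dot\theta-1)\Theta-e^{-i\theta}\int_\G f(u)\Xi=-i\dot\Theta-2qRe^{-c}+o(\delta).
\]
Consequently
\[
\frac d{dt}\bigl(\mathsf P-2qe^{-c}\operatorname{Im}\Theta\bigr)=-4q^2Re^{-2c}+o(\delta^2).
\]
In the variables $\delta t$, $\mathsf x=c+\log\delta$ and $\mathsf p=\mathsf P/\delta$, the motion is therefore within $o(1)$, on bounded intervals, of a solution of
\[
\mathsf x'=2\mathsf p/\mu,\qquad \mathsf p'=-4q^2Re^{-2\mathsf x}.
\]
This system conserves $\mathcal K/\delta^2$. Its orbits starting in $\{\epsilon\le e^{-\mathsf x}\le C,\ |\mathsf p|\le C\}$ reach $e^{-\mathsf x}=3\epsilon/4$, with $\mathsf p>0$, in a bounded time.

Thus in all cases there is a time $t_1$ with $e^{-c(t_1)}\le\epsilon\delta$ and $\tilde\nu(t_1)\ge2c_1\delta$, where $c_1>0$ does not depend on $\epsilon$. If $v<0$ and $e^{-c(0)}<\epsilon\delta$, we simply take $t_1=0$.

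\emph{Escape.} As long as $\tilde\nu\ge c_1\delta$ on $[t_1,t]$, we have $\dot c\ge c_1\delta$. By \eqref{Ebound}, $\int_{t_1}^t\cE\le(C\epsilon+o(1))\delta$. The left side of \eqref{rad} is nonnegative, so
\[
\tilde\nu(t)\ge\tilde\nu(t_1)-(C\epsilon+o(1))\delta\ge\tfrac32c_1\delta
\]
if $\epsilon$ was chosen small. Hence $\dot c\ge c_1\delta$ for all $t\ge t_1$, and case (iii) applies.\qed

\subsection{Star graphs}
We prove case (ii). No lower bound on the speed is available, so we use \eqref{mono} instead. Assume first that $u_0\in D(H)$. Apply Section 5 to the function $\psi$ in the proof of Proposition \ref{prop:escape}. Now $\cR$ is the Dirac mass at $0$ multiplied by $\frac{N-2}{N-1}\mathsf h$.

Set $k_0=\ell\sqrt\omega+i\nu$, $k_1=\ell\kappa_r+i\nu$, and
\[
b_0=qe^{i\theta-k_0c},\qquad b_1=\kappa\mathsf a_0ze^{i\theta-k_1c},\qquad b=|b_0|+|b_1|.
\]
By \eqref{tail}, $|\cU(0)|\le Cb$ and $\cU_x(0)=b_0+b_1+o(1)b$. By \eqref{hardy}, $e^{-2c/A}|\eta(t,0)|\le C\N$. Therefore
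\begin{equation}\label{Estar}
\cE\le C|\mathsf h|\,(|\mathsf h|+b+\N).
\end{equation}
We claim that, on any interval $[0,t]$,
\begin{equation}\label{bbound}
\int b^2\le C+C\int(|\mathsf h|^2+\N^2).
\end{equation}

The definition of $\Mod$ gives $\dot b_m=ik_m^2b_m+O(e^{-\gamma c}\N)$ for $m=0,1$. So, on $x>0$, the function $\Psi=b_0e^{-k_0x}+b_1e^{-k_1x}$ satisfies
\[
i\Psi_t+\Psi_{xx}=O(e^{-\gamma(c+x)}\N).
\]
Write $F^o(x)=F(x)-F(-x)$. Then $\eta^o(0)=0$ and $\eta^o_x(0+)=O(|\mathsf h|)-2\cU_x(0)$. By \eqref{eta}, with pairings over $x>0$,
\[
\frac d{dt}\ip{i\eta^o,\Psi}=\operatorname{Re}\bigl(\eta^o_x(0+)\overline{\Psi(0)}\bigr)-\ip{\eta^o,i\Psi_t+\Psi_{xx}}+\ip{(\cS-f(\eta))^o,\Psi}.
\]
Since $A$ is large, \eqref{hardy} gives $|\eta(x)|\le C\N e^{\gamma(c+|x|)/4}$. So the last two terms are $O(\N^2+b\N)$. Integrating in time,
\[
\int|b_0+b_1|^2\le C+C\int(b|\mathsf h|+b\N+\N^2)+o(1)\int b^2 .
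\]
Moreover $\frac d{dt}(b_0\bar b_1)=i(\lambda+o(1))b_0\bar b_1+O(b\N)$, so $|\int b_0\bar b_1|$ obeys the same bound. This proves \eqref{bbound}.

Combine \eqref{rad}, \eqref{Estar}, \eqref{bbound} and \eqref{mono} with Young's inequality. We obtain
\[
\int_0^\infty\bigl(\N^2+b^2+|\dot M_s|+|\dot{\tilde\nu}|\bigr)dt\le C,
\]
with $C$ independent of the datum. For a symmetric $u_0\in H^1$, approximate by symmetric data in $D(H)$. The parameters and $\eta$ converge locally uniformly in time, so the bounds on $\N$, on $b$ and on the variations pass to the limit. Since $b\in L^2$ and $c$ is uniformly continuous, $c\to\infty$. Lemma \ref{lem:conv} gives the rest of \eqref{relax}. The last claim follows from $b_0\in L^2$ and $\operatorname{Re}k_0\to\sqrt{\omega_+}$.\qed

\section{Some further problems}

Theorem \ref{thm:barrier} is optimal as a statement about all data of given mass and energy. We do not claim that a pure soliton slightly faster than $v_*$ is transmitted.

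The natural complete statement is that \eqref{relax} holds for every confined solution on every graph of class H. Within the range \eqref{range}, what is missing is a substitute for \eqref{mono}. Without symmetry the momentum is not monotone, and small waves may stay near the core forever.

The range \eqref{range} is used in three ways. The condition $p>3$ makes $f$ twice differentiable and ensures a single internal mode. The condition $p<4+\sqrt3$ ensures $2\lambda>1$, and the proof works for every $p\in(4,6)$ with this property. For $p=4$ there is a threshold resonance and $f$ is smooth; in that case breathers already rule out asymptotic stability in $H^1$ on the line (see \cite{CM1}).

\end{document}
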